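\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\nabla}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\til}[1]{\widetilde{#1}}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}

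\begin{document}

\title[Symplectic curvature flow is not a gradient flow]{Symplectic Curvature Flow is not a Gradient Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Streets and Tian asked whether symplectic curvature flow is a gradient flow, as Ricci flow and pluriclosed flow are. We show that the answer is no on every closed symplectic manifold of dimension at least four. The result holds for every functional and every metric of Sobolev type, even modulo diffeomorphisms and lower order terms. In each even dimension at least six we also exhibit a compact fixed point at which the linearized flow has infinitely many non-real eigenvalues. Near this point the flow is not the gradient flow of a diffeomorphism invariant functional for any Riemannian metric whatsoever. We end by showing that no Perelman-type eigenvalue is nondecreasing in all dimensions.
\end{abstract}


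\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Much of the modern theory of Ricci flow rests on Perelman's discovery \cite{Perelman} that, up to diffeomorphisms, it is a gradient flow. The same is true of the $B$-field renormalization group flow \cite{OSW}, and hence of pluriclosed flow \cite{STreg}. In \cite{ST}, Streets and Tian extended K\"ahler-Ricci flow to all symplectic manifolds, with the aim of finding canonical structures on them. Among the open problems in \cite[\S 10]{ST} they ask whether their \emph{symplectic curvature flow} is also a gradient flow. They expected that it is, with a potential obtained by adding a suitable Lagrangian to Perelman's functional. In this paper we answer the question in the negative.

Let $(M^{2n},\omega,J)$ be a closed almost K\"ahler manifold, with metric $g=\omega(\cdot,J\cdot)$ and Levi-Civita connection $D$. We record the structure as the pair $\gamma=(\omega,g)$. By \cite[(1.4) and Proposition 6.2]{ST}, symplectic curvature flow is the equation
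\begin{align}\label{flow}
\frac{\partial}{\partial t}\gamma = X(\gamma) := \left(-P,\ -2\Rc+\tfrac12B^1-B^2\right).
\end{align}
Here $P$ is twice the Ricci form of the canonical Hermitian connection, and
\begin{align*}
B^1(W,W')=\langle D_WJ,D_{W'}J\rangle,\qquad B^2(W,W')=\langle (DJ)W,(DJ)W'\rangle.
\end{align*}

A negative answer is only as strong as the notion of gradient flow it excludes, so we adopt a broad one. Let $\EE$ be the space of smooth sections of $\Lambda^2T^*M\oplus S^2T^*M$. Let $\MM\subset\EE$ consist of the almost K\"ahler pairs whose symplectic form lies in a fixed cohomology class. All objects depending on $\gamma\in\MM$ are assumed smooth along smooth finite dimensional families, with a derivative $\delta_v$ which is linear in the tangent vector $v$. We write $\|\cdot\|_m$ for the $H^m$ Sobolev norm.

\begin{defn}\label{graddef}
A \emph{gradient structure} on an open subset of $\MM$ consists of a function $\FF$, smooth vector fields $Z_\gamma$ on $M$, tensors $R_\gamma\in\EE$, and symmetric bilinear forms $G_\gamma$ on $\EE$ which are positive definite on $T_\gamma\MM$, such that
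\begin{align}\label{gradeq}
\delta_v\FF=G_\gamma\big(X(\gamma)+L_{Z_\gamma}\gamma+R_\gamma,\ v\big)\qquad\text{for all }v\in T_\gamma\MM.
\end{align}
It is \emph{of Sobolev type at $\gamma$} if the following hold for some $m\in\R$ and $\theta\in[0,1)$.
\begin{enumerate}
\item $G_\gamma(v,v')=\langle Av,v'\rangle_{L^2}$, where $A$ is a positive definite, self-adjoint, elliptic classical pseudodifferential operator of order $2m$.
\item For each $u\in\EE$ there is a constant $C$ such that, for all $v,v'\in T_\gamma\MM$,
\begin{align*}
|(\delta_vG)(u,v')|\leq C\|v\|_{m+\theta}\|v'\|_m,\qquad \|\delta_vR\|_m\leq C\|v\|_{m+\theta}.
\end{align*}
\end{enumerate}
\end{defn}

\begin{rmk}
The definition places no restriction on the form of $\FF$ or $Z$, which may be nonlocal and of any order. The term $R$ allows for normalizations such as the multiple of $g$ in Perelman's shrinker entropy. The gradient structures of \cite{Perelman, OSW, STreg} use the metric $\int\langle\cdot,\cdot\rangle e^{-f}dV$. There, either $e^{-f}dV$ is a fixed measure, or $e^{-f/2}$ is the ground state of a Schr\"odinger operator whose potential involves at most two derivatives of the structure. In both cases the variation of $e^{-f}dV$ is bounded in $L^2$ by $\|v\|_0$, so (1) and (2) hold with $m=\theta=0$. Thus the gradient structures proposed in \cite{ST} would be of Sobolev type.
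\end{rmk}

\begin{thm}\label{mainthm}
Let $(M^{2n},\omega)$ be a closed symplectic manifold with $n\geq2$. There is a compatible almost complex structure $J$ such that no gradient structure defined near $\gamma=(\omega,\omega(\cdot,J\cdot))$ is of Sobolev type at $\gamma$.

One may take $J$ to agree with any given compatible structure outside any given ball. On the standard torus one may instead take $J$ arbitrarily close in $C^\infty$ to the flat K\"ahler structure.
\end{thm}

In dimension at least six we can dispense with conditions (1) and (2) entirely, by working at a fixed point of the flow.

\begin{thm}\label{staticthm}
For every $n\geq3$ there is a closed almost K\"ahler manifold $(M^{2n},\gamma)$ with $X(\gamma)=0$ such that the linearization of \eqref{flow} at $\gamma$, taken modulo diffeomorphisms, has the eigenvalues
\begin{align*}
-2-\lambda^2\pm i\lambda
\end{align*}
for an unbounded sequence of real numbers $\lambda$. No neighborhood of $\gamma$ carries a gradient structure with $R=0$ and $\FF$ invariant under diffeomorphisms, whatever the metric $G$.
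\end{thm}

\begin{rmk}
In \cite[\S 6]{ST} it is noted that one may add to the evolution of $J$ a $J$-skew endomorphism which is quadratic in the Nijenhuis tensor. This does not help, because every such natural expression vanishes. Indeed, the center of $U(n)$ acts with weights $\pm3$ on Nijenhuis tensors, hence with weights $0,\pm6$ on their squares, while it acts with weights $\pm2$ on $J$-skew endomorphisms.
\end{rmk}

A functional can be monotone without being a potential, and we treat the natural candidates separately. Let $s$ denote the Riemannian scalar curvature and $S=s+\frac14|DJ|^2$ the Hermitian scalar curvature. Set
\begin{align*}
\lambda_{a,b}(\gamma)=\inf\left\{\int_M\left(aS+b|DJ|^2+|\N f|^2\right)e^{-f}dV\ :\ \int_Me^{-f}dV=1\right\}.
\end{align*}
Perelman's functional is $\lambda_{1,-1/4}$.

\begin{prop}\label{lambdaprop}
For every $(a,b)\neq(0,0)$ there is a solution of \eqref{flow} on a closed manifold with $\lambda_{a,b}(\gamma(t))<\lambda_{a,b}(\gamma(0))$ for some $t>0$. If $b\geq0$ the manifold may be taken four dimensional.
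\end{prop}

There are two cases in which \eqref{flow} is known to reduce to a gradient flow. On K\"ahler structures it is Ricci flow. When $P$ vanishes along the solution, it is the flow of L\^e and Wang \cite{LeWang} for the energy $\int|DJ|^2$. Locally homogeneous solutions and solitons were studied by Lauret and Will \cite{LW}. Compact non-K\"ahler static structures were found by Pook \cite{Pook}, and four dimensional static structures and solitons were analyzed by Ball \cite{Ball}. As far as we know, the gradient question had remained open in every dimension.

Both theorems come from one computation. On a flat symplectic bundle over a surface, we tilt the horizontal distribution. The resulting linearized equation is the composition of two first order operators, one built from the flat connection and the other from the unitary connection. The difference between these connections contributes a skew-adjoint first order term, which a gradient flow cannot have.

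Several ingredients are taken from elsewhere. The dimensional reduction is that used by Lott \cite{Lott} for Ricci flow. The manifolds in Theorem \ref{staticthm} are Kuga varieties \cite{Kuga} with the complex structure of the base reversed; reversing a summand is a familiar source of almost K\"ahler structures (see \cite{AD}). Non-self-adjoint Laplacians on non-unitary flat bundles appear in work of M\"uller \cite{Muller}. The wave packet argument for Theorem \ref{mainthm} is modeled on Mizohata's necessary condition for $L^2$ well-posedness of Schr\"odinger type equations \cite{Mizohata}.

The paper is organized as follows. In \S\ref{background} we collect some general facts about the linearized flow. The main computation is in \S\ref{bundles}. We prove Theorem \ref{staticthm} in \S\ref{static}, Theorem \ref{mainthm} in \S\ref{general}, and Proposition \ref{lambdaprop} in \S\ref{functionals}. In \S\ref{conc} we explain what is left open.

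%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on the Linearized Flow}\label{background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We denote the $J$-invariant and $J$-anti-invariant parts of a two-tensor $T$ by $T^J$ and $T^{-J}$. The tangent space $T_\gamma\MM$ consists of the pairs $v=(\sigma,\mu)\in\EE$ with $\sigma$ exact and
\begin{align}\label{compat}
\sigma^J=\mu^J(J\cdot,\cdot).
\end{align}
In particular $(0,\mu)$ is tangent whenever $\mu$ is anti-invariant. The flow preserves compatibility \cite[Theorem 1.6]{ST}, so $X=(X^\omega,X^g)$ satisfies \eqref{compat} too. The tensors $B^1$ and $B^2$ are $J$-invariant, and therefore
\begin{align}\label{antipart}
X^\omega=-P,\qquad (X^g)^{-J}=-2\Rc^{-J}.
\end{align}
Equations \eqref{compat} and \eqref{antipart} determine $X$.

Fix $\gamma$. For $v=(\sigma,\mu)\in T_\gamma\MM$ and a vector field $W$, set
\begin{align*}
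\LL v=\delta_vX,\qquad \KK W=L_W\gamma,\qquad V(v)=\left(\divg\mu-\tfrac12d\tr\mu\right)^\sharp.
\end{align*}
Since $X$ commutes with diffeomorphisms,
\begin{align}\label{natural}
\LL\KK W=L_W\big(X(\gamma)\big).
\end{align}
The vector field $V$ is the linearized DeTurck field. The symbol computation in the proof of \cite[Theorem 1.6]{ST} shows that, on $T_\gamma\MM$,
\begin{align}\label{deturck}
\LL+\KK V=-D^*D+(\text{a first order differential operator}).
\end{align}
We extend all linear operators, and the form $G$, complex linearly to complexified tensors. The scalar $i$ used for this is unrelated to $J$.

The first lemma is standard; compare \cite{Lejmi}.

\begin{lemma}\label{killing}
Let $U$ be a locally defined vector field preserving an almost K\"ahler structure. Then
\begin{align*}
P(U,\cdot)=-d\divg(JU),\qquad \Rc(U,\cdot)=\tfrac12d^*dU^\flat.
\end{align*}
\end{lemma}

\begin{proof}
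The second formula is Bochner's formula for Killing fields. For the first, let $D^c=D-\frac12J(DJ)$ be the canonical connection and $R^c$ its curvature, so that $P=2i\tr_\C R^c$. The complex linear endomorphism $T=D^c_U-L_U$ equals $DU-\frac12JD_UJ$. Since $\omega$ is coclosed,
\begin{align*}
\tr_\C T=-\tfrac i2\tr(J\circ DU)=-\tfrac i2\divg(JU).
\end{align*}
Since $U$ preserves $D^c$, we have $R^c(U,\cdot)=-D^cT$. Taking the complex trace gives the result.
\end{proof}

\begin{lemma}\label{symmetry}
Given a gradient structure, put $\widehat X=X+L_Z\gamma+R$. Then
\begin{align}\label{hatvar}
\delta_v\widehat X=\LL v+L_Zv+\KK(\delta_vZ)+\delta_vR,
\end{align}
and the expression $G(\delta_v\widehat X,v')+(\delta_vG)(\widehat X,v')$ is symmetric in $v,v'\in T_\gamma\MM$.
\end{lemma}

\begin{proof}
Equation \eqref{hatvar} is the product rule. Choose a family $\gamma(t,t')$ in $\MM$ with tangent vectors $v,v'$ at the origin. For example, vary $\omega$ and $g$ linearly and restore compatibility by polar decomposition. By \eqref{gradeq},
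\begin{align*}
\partial_t\partial_{t'}\FF=G(\delta_v\widehat X,v')+(\delta_vG)(\widehat X,v')+G(\widehat X,\partial_t\partial_{t'}\gamma).
\end{align*}
The left side and the last term are symmetric in $t,t'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variations of Flat Symplectic Bundles}\label{bundles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(\Sigma,g_\Sigma)$ be an oriented surface with complex structure $j$, area form $\omega_\Sigma$ and Gauss curvature $K$. We use local orthonormal frames $e_1$, $e_2=je_1$, and a subscript $a\in\{1,2\}$ denotes evaluation on $e_a$. Let $E\to\Sigma$ be a real vector bundle with a flat connection $d$ and a parallel symplectic form $\Omega$. Let $I$ be a compatible complex structure on $E$, not necessarily parallel, and put $h=\Omega(\cdot,I\cdot)$.

The flat connection splits the tangent bundle of the total space as $T\Sigma\oplus E$, and
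\begin{align}\label{ansatz}
\omega=\omega_\Sigma+\Omega,\qquad g=g_\Sigma+h,\qquad J=j\oplus I
\end{align}
is an almost K\"ahler structure. It is invariant under the fiberwise involution $-1$ and under translation by local flat sections. Hence it descends to the quotient of $E$ by any flat bundle of lattices. Below, $Y,Y'$ are tangent to $\Sigma$, and $U,U'$ are local flat sections regarded as vertical vector fields.

Set
\begin{align*}
\Phi=\tfrac12h^{-1}dh,\qquad \N=d+\Phi.
\end{align*}
The endomorphisms $\Phi_a$ are symmetric and anticommute with $I$. The connection $\N$ preserves $h$, $\Omega$ and $I$, and its curvature on $(e_1,e_2)$ is $-[\Phi_1,\Phi_2]$. The formal adjoint of $d_a=\N_a-\Phi_a$ is $-(\N_a+\Phi_a)$.

The fiber volume form is parallel, so the usual formulas for the Ricci tensor (see \cite{Lott}) read
\begin{gather}\label{ricci}
\begin{split}
\Rc(Y,Y')&=Kg_\Sigma(Y,Y')-\tr(\Phi_Y\Phi_{Y'}),\qquad \Rc(Y,U)=0,\\
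\Rc(U,U')&=-h\big((\tr\N\Phi)U,U'\big).
\end{split}
\end{gather}
Lemma \ref{killing} gives $P(U,\cdot)=0$. Along the zero section, the Levi-Civita connection is the direct sum of that of $\Sigma$ and $\N$. This sum commutes with $J$, so it agrees there with the canonical connection. It follows that
\begin{align}\label{Pformula}
P=2\big(K+\tr(\Phi_1I\Phi_2)\big)\,\omega_\Sigma.
\end{align}

Call an $E$-valued one-form $\nu$ \emph{antilinear} if $\nu(jY)=-I\nu(Y)$. The antilinear part of an $E$-valued one-form $\alpha$ is $\alpha^-=\frac12(\alpha+I\alpha j)$. An antilinear form $\nu$ defines a tangent vector
\begin{align*}
v_\nu=(0,\mu_\nu),\qquad \mu_\nu(Y,U)=h(\nu(Y),U),
\end{align*}
where the horizontal and vertical blocks of $\mu_\nu$ vanish. Indeed, $\mu_\nu$ is $J$-anti-invariant. A section $w$ of $E$ defines a vertical vector field. The tensor $\KK w$ also has only mixed components, namely
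\begin{align}\label{verticalgauge}
(L_w\omega)(U,Y)=\Omega(U,d_Yw),\qquad (L_wg)(U,Y)=h(U,d_Yw).
\end{align}
We write $\tr\N\nu=\sum_a(\N_a\nu)(e_a)$ and $\Phi\cdot\nu=\sum_a\Phi_a\nu_a$.

\begin{prop}\label{mainformula}
For an antilinear form $\nu$, put
\begin{align*}
\nu'=2\big(d\tr\N\nu\big)^-,\qquad w=-\tr\N\nu+\Phi\cdot\nu.
\end{align*}
Then
\begin{align}\label{linearization}
\LL v_\nu=v_{\nu'}+\KK w+r(\nu),\qquad w+V(v_\nu)=2\,\Phi\cdot\nu,
\end{align}
where $r$ is a bundle map. If $X(\gamma)=0$ and $\Rc=\varrho\,g_\Sigma\oplus0$, then $r(\nu)=\varrho\,v_\nu$.
\end{prop}

\begin{proof}
Let $g_\epsilon=g\exp(\epsilon g^{-1}\mu_\nu)$. These metrics are translation invariant and compatible with $\omega$, with almost complex structures $J_\epsilon$. We compute modulo $\epsilon^2$. The $g_\epsilon$-horizontal lift of $Y$ is $\til Y=Y-\epsilon\nu(Y)$. The volume form, the fiber metric and the quotient metric are unchanged. The tensor $\LL v_\nu$ is translation invariant and odd under the involution, so it has only mixed components.

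We begin with the symplectic form. The vector field $J_\epsilon U$ is translation invariant, and
\begin{align}\label{JU}
g_\epsilon(J_\epsilon U,\til Y)=\omega(U,\til Y)=-\epsilon\,\Omega(U,\nu(Y)).
\end{align}
Its divergence is that of its projection to $\Sigma$. Since $U$ and $\Omega$ are parallel for $d=\N-\Phi$, this gives $\divg(J_\epsilon U)=\epsilon\,\Omega(U,w)$. By Lemma \ref{killing},
\begin{align*}
-P_\epsilon(U,\cdot)=\epsilon\,\Omega(U,dw).
\end{align*}
Comparing with \eqref{verticalgauge}, we conclude that $\LL v_\nu-\KK w=(0,\mu')$ for some symmetric tensor $\mu'$.

To find $\mu'$, differentiate the relation \eqref{compat} for $X$ and the second relation in \eqref{antipart}. The first shows that $\mu'$ is anti-invariant, up to a term which is algebraic and bilinear in $\nu$ and $X(\gamma)$. The second then gives, up to another such term,
\begin{align}\label{muprime}
\mu'=-2\,\delta_{v_\nu}\big(\Rc^{-J}\big)-(L_wg)^{-J}.
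\end{align}

The one-form $U^\flat$ dual to $U$ under $g_\epsilon$ vanishes on horizontal lifts, and $dU^\flat(\til Y,\til Y')=\epsilon\,h(U,d\nu(Y,Y'))$. For an invariant two-form, the horizontal part of the codifferential is the codifferential on $\Sigma$ of the horizontal part. So Lemma \ref{killing} yields
\begin{align*}
\Rc_\epsilon(\til Y,U)=\tfrac\epsilon2\,h\big(d^*d\nu(Y),U\big).
\end{align*}
Inserting this in \eqref{muprime}, we find that $\mu'$ is the tensor associated with the antilinear form $(-d^*d\nu-dw)^-$, plus a term algebraic in $\nu$.

Suppose now that $X(\gamma)=0$ and $\Rc=\varrho\,g_\Sigma\oplus0$. Then $\Rc^{-J}=0$, so we may evaluate its variation on the moving vectors $\til Y,U$. The only algebraic term comes from the horizontal part of $J_\epsilon U$ in
\begin{align*}
-2\Rc_\epsilon^{-J}(\til Y,U)=-\Rc_\epsilon(\til Y,U)+\Rc_\epsilon(J_\epsilon\til Y,J_\epsilon U).
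\end{align*}
By \eqref{JU} this term is $-\epsilon\varrho\,\Omega(U,\nu(jY))=\epsilon\varrho\,h(U,\nu(Y))$. Thus $r(\nu)=\varrho\,v_\nu$ in this case.

It remains to simplify $(-d^*d\nu-dw)^-$. Put $q=\tr\N\nu+\Phi\cdot\nu$. Using $\nu_2=-I\nu_1$ and $\Phi_aI=-I\Phi_a$, we have
\begin{align*}
d\nu(e_1,e_2)=(\N_1-\Phi_1)\nu_2-(\N_2-\Phi_2)\nu_1=-Iq.
\end{align*}
Hence $-d^*d\nu$ has components $(\N_2+\Phi_2)Iq$ and $-(\N_1+\Phi_1)Iq$, and
\begin{align*}
2(-d^*d\nu)^-(e_1)&=(\N_2+\Phi_2)Iq-I(\N_1+\Phi_1)Iq\\
&=(\N_1-\Phi_1)q+I(\N_2-\Phi_2)q=2(dq)^-(e_1).
\end{align*}
Since $q-w=2\tr\N\nu$, we obtain $(-d^*d\nu-dw)^-=\nu'$.

Finally, $\mu_\nu$ is trace free, and its divergence is odd and therefore vertical. As $U$ is a Killing field,
\begin{align*}
(\divg\mu_\nu)(U)=\divg\big(\mu_\nu(U,\cdot)\big)=h(q,U).
\end{align*}
Thus $V(v_\nu)=q$, and $w+q=2\,\Phi\cdot\nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
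\section{A Static Structure with Non-real Spectrum}\label{static}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mathcal O$ be an order in an indefinite quaternion division algebra over $\mathbb Q$. It is a lattice in $\mathcal O\otimes\R\cong M_2(\R)$. Let $\Gamma$ be a torsion free subgroup of finite index in its group of units of norm one. Then $\Gamma$ is a cocompact lattice in $SL_2(\R)$. We give the closed surface $\Sigma=\Gamma\backslash SL_2(\R)/SO(2)$ its metric of curvature $-1$.

Left multiplication by $\Gamma$ on $M_2(\R)=\R^2\oplus\R^2$ preserves $\mathcal O$. It also preserves the sum $\Omega$ of the area forms on the two columns. This defines a flat symplectic bundle $E_0\to\Sigma$ of rank four, containing a flat bundle of lattices. Over the point represented by $\mathsf g\in SL_2(\R)$, give it the compatible metric $h(\xi,\xi)=|\mathsf g^{-1}\xi|^2$.

Along the unit speed geodesic $\mathsf g=\diag(e^{t/2},e^{-t/2})$, the endomorphism $\Phi$ acts on each column as $\frac12\diag(-1,1)$. By homogeneity $\Phi$ is parallel, $\Phi_1^2=\frac14$, and $\Phi_2=\pm I\Phi_1$. We orient $\Sigma$ so that
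\begin{align}\label{orientation}
\Phi_2=-I\Phi_1.
\end{align}
Let $E=E_0\oplus\C^{n-3}$, where the second summand is trivial with constant metric. Let $M^{2n}$ be the quotient of $E$ by the lattices, with the structure $\gamma$ given by \eqref{ansatz}.

\begin{lemma}\label{staticlemma}
The structure $\gamma$ satisfies $X(\gamma)=0$ and $\Rc=-2g_\Sigma\oplus0$. Its Killing fields are the translations of the factor $\C^{n-3}$.
\end{lemma}

\begin{proof}
We have $\tr(\Phi_1I\Phi_2)=\tr\Phi_1^2=1$, so $P=0$ by \eqref{Pformula}. Equation \eqref{ricci} gives the Ricci tensor, which is $J$-invariant. Hence $X(\gamma)=0$ by \eqref{compat} and \eqref{antipart}.

Since $\Rc\leq0$, a Killing field $Z$ is parallel and satisfies $\Rc(Z,Z)=0$, so it is vertical. Since $\Phi$ is parallel, the curvature of a mixed plane is given by $\langle R(Y,Z)Z,Y\rangle=-|\Phi_YZ|^2$. This must vanish, so $Z$ lies in the trivial summand.
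\end{proof}

\begin{proof}[Proof of Theorem \ref{staticthm}]
On $E_0$ put $c_a=2\Phi_a$. These are symmetric endomorphisms with $c_1^2=c_2^2=1$ and $c_1c_2=I=-c_2c_1$. Since $\Phi$ is parallel, the Dirac type operator
\begin{align*}
\DD=c_1\N_1+c_2\N_2
\end{align*}
on $E_0$ is elliptic and skew-adjoint.

For a section $u$ of $E_0$, the form $\nu=2\Phi u$ is antilinear by \eqref{orientation}, and $\tr\N\nu=\DD u$. For any section $q$ of $E_0$,
\begin{align*}
2(dq)^-(e_1)=(\N_1+I\N_2)q-(\Phi_1+I\Phi_2)q=c_1(\DD q-q).
\end{align*}
Write $v(u)=v_{2\Phi u}$. Proposition \ref{mainformula}, with $\varrho=-2$, becomes
\begin{align}\label{dirac}
\LL v(u)=v\big((\DD^2-\DD-2)u\big)+\KK w.
\end{align}

The spectrum of $\DD$ is an unbounded discrete subset of $i\R$, invariant under conjugation. Take $u\neq0$ with $\DD u=i\lambda u$ and $\lambda\neq0$. Then $v=v(u)$ satisfies
\begin{align*}
\LL v=zv+\KK w,\qquad z=-2-\lambda^2-i\lambda.
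\end{align*}
We claim that $v$ is not in the image of $\KK$. If it were, \eqref{natural} would give $\LL v=0$, and so $zv=-\KK w$. The two-form component of this equation gives $dw=0$ by \eqref{verticalgauge}. But then $\KK w=0$ and $v=0$, which is false. This proves the statement about eigenvalues.

Suppose now that a gradient structure exists near $\gamma$, with $R=0$ and $\FF$ invariant under diffeomorphisms. By \eqref{gradeq}, at every nearby point $\gamma'$ we have
\begin{align}\label{orth}
G_{\gamma'}\big(\widehat X(\gamma'),L_W\gamma'\big)=0\qquad\text{for all }W.
\end{align}
At $\gamma$ we have $\widehat X=\KK Z$, so taking $W=Z$ shows that $\widehat X(\gamma)=0$. Thus $Z_\gamma$ is a Killing field, and $L_Zv=0$ by Lemma \ref{staticlemma}. By \eqref{hatvar},
\begin{align*}
y:=\delta_v\widehat X=zv+\KK W'
\end{align*}
for some complex vector field $W'$.

Since $\widehat X(\gamma)=0$, differentiating \eqref{orth} shows that $y$ is $G$-orthogonal to the image of $\KK$. Hence $G(y,\bar y)=\bar z\,G(y,\bar v)$. By Lemma \ref{symmetry}, the number $G(y,\bar v)$ is real. Since $z$ is not real, we must have $G(y,\bar y)=0$. So $y=0$, and $v$ lies in the image of $\KK$. This contradicts the claim above.
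\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Obstruction on an Arbitrary Symplectic Manifold}\label{general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Away from fixed points, we replace eigenvectors by wave packets concentrated along a closed geodesic. We first record the restriction that a gradient structure places on approximate eigenvectors.

\begin{lemma}\label{resolvent}
Suppose a gradient structure is of Sobolev type at $\gamma$, and write $Z=Z_\gamma$. Then there are a classical pseudodifferential operator $\Pi$ of order zero and a constant $C$ with the following properties.
\begin{enumerate}
\item The kernel of the principal symbol of $\Pi$ is the image of the principal symbol of $\KK$.
\item If $v\in T_\gamma\MM\otimes\C$, $z\in\C$, and $(\LL+L_Z)v=zv+\KK W+r$, then
\begin{align}\label{resolventbound}
|\Imag z|\,\|\Pi v\|_m\leq C\big(\|r\|_m+\|v\|_{m+\theta}\big).
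\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol of $\KK$ is injective, so $\KK^*A\KK$ is elliptic, and its kernel is $\ker\KK$. Invert it on the orthogonal complement of this kernel, and set
\begin{align*}
Q=(\KK^*A\KK)^{-1}\KK^*A,\qquad \Pi=1-\KK Q.
\end{align*}
Then $Q$ has order $-1$, and (1) holds. Moreover $u=\Pi v$ lies in $T_\gamma\MM\otimes\C$ and is $G$-orthogonal to the image of $\KK$.

Apply Lemma \ref{symmetry} to the real and imaginary parts of $u$. The terms $\KK(\delta Z)$ drop out by orthogonality. The terms $\delta G$ and $\delta R$ are controlled by Definition \ref{graddef}. Therefore
\begin{align}\label{almostreal}
\big|\Imag G\big((\LL+L_Z)u,\bar u\big)\big|\leq C\|u\|_{m+\theta}\|u\|_m\leq C\|v\|_{m+\theta}\|u\|_m.
\end{align}
On the other hand, \eqref{natural} gives
\begin{align*}
(\LL+L_Z)\KK Qv=L_{Qv}\big(X(\gamma)+L_Z\gamma\big)+\KK[Z,Qv].
\end{align*}
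The first term on the right has $H^m$ norm at most $C\|Qv\|_{m+1}\leq C\|v\|_m$. Hence
\begin{align*}
\big|G\big((\LL+L_Z)u,\bar u\big)-z\,G(u,\bar u)\big|\leq C\big(\|r\|_m+\|v\|_m\big)\|u\|_m.
\end{align*}
Combining this with \eqref{almostreal} and the lower bound $G(u,\bar u)\geq c\|u\|_m^2$ proves \eqref{resolventbound}.
\end{proof}

The next lemma supplies the geometry near the closed geodesic.

\begin{lemma}\label{loop}
There are smooth loops $h(x)$, $x\in\R/\Z$, of inner products of determinant one on $\R^2$, arbitrarily close in $C^\infty$ to the constant loop at the identity, with the following property. If $\Phi=\frac12h^{-1}h'$, then the monodromy of
\begin{align}\label{transport}
2\eta'+\Phi\eta=0
\end{align}
has eigenvalues $e^{\pm\beta}$ with $\beta>0$.
\end{lemma}

\begin{proof}
Let $\mathsf I=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathsf S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For small $\epsilon>0$ put $B=\cosh\epsilon\,\mathsf I+\sinh\epsilon\,\mathsf S$. Then $B^2=-1$, so
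\begin{align*}
h(\phi)=e^{\phi B^T}e^{\phi B},\qquad 0\leq\phi\leq2\pi,
\end{align*}
is a loop based at the identity. For this loop $\Phi=\sinh\epsilon\;e^{-\phi B}\mathsf Se^{\phi B}$. In terms of $\til\eta=e^{\phi B}\eta$, equation \eqref{transport} becomes
\begin{align*}
\til\eta'=\mathsf C\til\eta,\qquad \mathsf C=\cosh\epsilon\,\mathsf I+\tfrac12\sinh\epsilon\,\mathsf S.
\end{align*}
Here $\mathsf C^2=-\kappa^2$, with $\kappa^2=1+\frac34\sinh^2\epsilon$. The monodromy is therefore
\begin{align*}
H=\cos2\pi\kappa+\kappa^{-1}\sin(2\pi\kappa)\,\mathsf C.
\end{align*}
For small $\epsilon>0$ this has a nonzero $\mathsf S$ component, so $H\in SL_2(\R)$ is not orthogonal.

Replacing $B$ by $B^T$ produces a second loop, whose monodromy is $H^T$. Concatenate the two loops, using a fixed parametrization whose derivatives all vanish at the junctions. Equation \eqref{transport} is invariant under reparametrization, so the resulting monodromy is $H^TH$. This matrix is positive definite, has determinant one, and is not the identity. As $\epsilon\to0$ the loop converges smoothly to the constant loop.
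\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Sigma=(\R/\Z)\times\R$, with coordinates $(x,y)$ and the flat metric. Let $E=\R^2\oplus\C^{n-2}$ be the trivial bundle. Give the first summand the metric $h(x)$ of Lemma \ref{loop}, and the second a constant metric. Then \eqref{ansatz} defines a model almost K\"ahler structure, whose symplectic form is the standard one. Let $\mathcal C$ be the circle $y=0$ in the zero section.

By the isotropic neighborhood theorem \cite{McS}, a neighborhood of $\mathcal C$ is symplectomorphic to a neighborhood of any embedded circle in $M$. Choose such a circle inside the given ball. Let $J$ be a compatible structure which agrees with the model near $\mathcal C$ and with the given structure outside the ball. On the standard torus, we instead use the quotient of the model by the integer lattice. In either case call the resulting structure $\gamma$.

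Suppose, for a contradiction, that some gradient structure is of Sobolev type at $\gamma$. Let $\zeta(x)$ be the restriction of the function $dx(Z)$ to $\mathcal C$, and let $\bar\zeta$ be its mean value. Equation \eqref{transport} has nowhere vanishing solutions $\eta_\pm$ with $\eta_\pm(x+1)=e^{\pm\beta}\eta_\pm(x)$. Choose the sign so that $\tau=\bar\zeta\mp2\beta$ satisfies $|\tau|\geq2\beta$. Then
\begin{align*}
\eta(x)=\eta_\pm(x)\exp\left(\tfrac12\int_0^x(\tau-\zeta)\right)
\end{align*}
is periodic, vanishes nowhere, and satisfies
\begin{align}\label{floquet}
2\eta'+\Phi\eta+\zeta\eta=\tau\eta.
\end{align}

Let $\nu$ be the antilinear form with $\nu(\partial_x)=\eta$. For $k\in2\pi\mathbb N$ put $\nu_k=e^{ikx}\nu$. Let $\chi\not\equiv0$ be a smooth function of $y$ and the fiber coordinates, independent of $x$ and supported in a small neighborhood of $\mathcal C$. Set
\begin{align*}
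v_k=\chi\,v_{\nu_k}=e^{ikx}\chi\,v_\nu.
\end{align*}
This is a complex tangent vector to $\MM$, because its two-form component is zero and its metric component is anti-invariant. In what follows, $O(1)$ stands for $e^{ikx}$ times a smooth tensor independent of $k$, and $\equiv$ denotes equality modulo the image of $\KK$.

Write $\xi=e^{ikx}\eta$. The form $\nu_k'$ of Proposition \ref{mainformula} satisfies
\begin{align*}
\nu_k'(\partial_x)=(\xi'+\Phi\xi)'=e^{ikx}\big(-k^2\eta+ik(2\eta'+\Phi\eta)\big)+O(1).
\end{align*}
By \eqref{linearization} and \eqref{floquet}, on the model we have
\begin{align*}
(\LL+\KK V)v_{\nu_k}=\big(-k^2+ik(\tau-\zeta)\big)v_{\nu_k}+\KK(2\,\Phi\cdot\nu_k)+O(1).
\end{align*}
We now commute $\chi$ through this identity. By \eqref{deturck},
\begin{align*}
(\LL+\KK V)v_k=\chi(\LL+\KK V)v_{\nu_k}+2D_{\grad\chi}v_{\nu_k}+O(1).
\end{align*}
The middle term is $O(1)$, since $d\chi$ is orthogonal to $dx$. Furthermore,
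\begin{align*}
\chi\,\KK(2\,\Phi\cdot\nu_k)=\KK(2\chi\,\Phi\cdot\nu_k)+O(1),\qquad L_Zv_k=ik\,dx(Z)\,v_k+O(1).
\end{align*}
Altogether we obtain, globally on $M$,
\begin{align}\label{quasimode}
(\LL+L_Z)v_k\equiv(-k^2+ik\tau)\,v_k+ik\big(dx(Z)-\zeta\big)v_k+O(1).
\end{align}

To compare \eqref{quasimode} with \eqref{resolventbound}, define the Sobolev norms by powers of $1+D^*D$, and note that $|dx|=1$. Let $T$ be a classical pseudodifferential operator of order zero with principal symbol $\sigma_T$, and let $b$ be a smooth tensor supported near $\mathcal C$. The standard asymptotics on oscillatory functions \cite[\S 18]{Shubin} give, for every real $l$,
\begin{align}\label{oscillatory}
\|T(e^{ikx}b)\|_l=k^l\big(\|\sigma_T(dx)b\|_{L^2}+o(1)\big)\qquad\text{as }k\to\infty.
\end{align}

Up to a constant factor, the symbol of $\KK$ at $dx$ sends $W$ to the pair
\begin{align*}
\big(dx\wedge i_W\omega,\ dx\otimes W^\flat+W^\flat\otimes dx\big).
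\end{align*}
If the first entry vanishes, then $W$ is a multiple of $\partial_y$, and so the second entry has no mixed components. Thus $v_\nu$ is nowhere in the image of this symbol. By Lemma \ref{resolvent}(1) there is $c>0$ with $|\sigma_\Pi(dx)v_\nu|\geq c|v_\nu|$ on a fixed neighborhood of $\mathcal C$.

Insert \eqref{quasimode} into \eqref{resolventbound}, divide by $k^{m+1}$, and let $k\to\infty$. Using \eqref{oscillatory} and $\theta<1$, we find
\begin{align*}
2\beta c\,\|\chi v_\nu\|_{L^2}\leq C\sup_{\supp\chi}\big|dx(Z)-\zeta\big|\;\|\chi v_\nu\|_{L^2}.
\end{align*}
The constants $c$ and $C$ do not depend on $\chi$, and $dx(Z)-\zeta$ vanishes on $\mathcal C$. Taking the support of $\chi$ sufficiently close to $\mathcal C$ gives a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functionals of Perelman Type}\label{functionals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

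For the structures \eqref{ansatz}, the flow can be read off from \eqref{antipart}, \eqref{ricci} and \eqref{Pformula}. In particular $P=S\,\omega_\Sigma$. The number $\lambda_{a,b}$ is the lowest eigenvalue of $-4\Delta+aS+b|DJ|^2$, so it equals the potential whenever the potential is constant.

\begin{proof}[Proof of Proposition \ref{lambdaprop}]
First suppose $b>0$. Let $\Sigma$ be a torus with $g_\Sigma=\alpha\,dx^2+\alpha^{-1}dy^2$, where $\alpha$ is a constant, and let $h=\diag(e^{2x},e^{-2x})$. Choose the period $\ell$ of $x$ so that $\diag(e^{\ell},e^{-\ell})$ preserves a lattice in $\R^2$. This gives a closed four-manifold with $P=0$ and $\Rc=-2dx^2$. The flow fixes $h$ and evolves $\alpha$ by $\dot\alpha=2$. Since $S=0$ and $|DJ|^2=8/\alpha$, the functional $\lambda_{a,b}=8b/\alpha$ is strictly decreasing.

Next suppose $b=0$ and $a\neq0$. On $T^4$ take $g_\Sigma=dx^2+dy^2$ and $h=\diag(e^{2\phi},e^{-2\phi})$, where $\phi(x)$ is periodic and nonconstant. At $t=0$ we have $S\equiv0$, so $\lambda_{a,0}=0$. At that time $\partial_tg_\Sigma=2(\phi')^2(dx^2-dy^2)$, while $\partial_th$ is diagonal and depends only on $x$. Therefore
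\begin{align*}
\partial_tS=2\,\partial_tK=2\big((\phi')^2\big)''\not\equiv0.
\end{align*}
So $S$ is nonconstant for small $t>0$. Since $c_1=0$ we have $\int S\,dV=0$. A constant test function then gives the value zero, but it is not a ground state. Hence $\lambda_{a,0}<0$.

Finally suppose $b<0$. Over the hyperbolic surface of \S\ref{static}, let $E$ be the sum of $p+2$ copies of $(E_0,\Omega,I)$ and $p$ copies of $(E_0,-\Omega,-I)$, and divide by the lattices. Then
\begin{align*}
P=2\omega_\Sigma,\qquad \Rc=-(2p+3)g_\Sigma\oplus0,
\end{align*}
so that $S=2$ and $|DJ|^2=16(p+2)$. The flow fixes $h$ and multiplies $g_\Sigma$ by $1-2t$. Hence
\begin{align*}
\lambda_{a,b}(\gamma(t))=\frac{2a+16(p+2)b}{1-2t}.
\end{align*}
For $p$ large, this decreases to $-\infty$ as $t\to\frac12$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks and open problems}\label{conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

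Our results do not show that \eqref{flow} has no monotone quantity at all. They also say nothing about the conjecture of \cite{ST} on the maximal existence time.

In dimension four we have needed conditions (1) and (2) of Definition \ref{graddef}. The argument of \S\ref{static} is not available there, because compact static structures in dimension four are K\"ahler-Einstein \cite[\S 9]{ST}. Some condition on the metric is to be expected when one works away from fixed points. Indeed, a finite dimensional system with a strict Lyapunov function is, away from its fixed points, a gradient system for some metric \cite{BCF}.

To exclude all strictly monotone functionals one would need recurrence. The eigenvalues in Theorem \ref{staticthm} show that the linearized flow rotates, but they lie in the left half plane. We therefore ask: \emph{does symplectic curvature flow have a periodic orbit on a closed manifold, modulo diffeomorphisms and scaling, which is not a soliton?}

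The examples in Proposition \ref{lambdaprop} with $b<0$ have dimension at least ten, and we have not been able to decide the corresponding question in dimension four. \emph{Is Perelman's functional, or some other $\lambda_{a,b}$ with $b<0$, nondecreasing along four dimensional symplectic curvature flow?} By Theorem \ref{mainthm}, such a monotonicity formula could not come from a gradient structure of Sobolev type.

\end{document}
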